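# An elementary proof that polarity is the standard involution of the Hilbert cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higueras-Montaño and Jonard-Pérez proved that polarity, acting on the closed convex subsets of $\mathbb R^n$ that contain the origin, is topologically conjugate to $x\mapsto -x$ on the Hilbert cube. We give a short proof that constructs the conjugacy and uses no theory of retracts, $Q$-manifolds or group actions. One formula turns polarity into multiplication by $-1$ on a compact convex subset of Hilbert space. A second maps that set, and likewise the cube, onto the unit ball of $\ell^1$ with the product topology. The same construction classifies all dualities up to conjugacy and answers a question of those authors about means of convex sets.

## 1. Introduction

Fix $n\ge2$. Let $\mathcal K_0^n$ be the set of all closed convex subsets of $\mathbb R^n$ containing $0$, with the Attouch–Wets metric
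$$d_{AW}(A,B)=\sup_{j\in\mathbb N}\min\Big\{\frac1j,\ \sup_{|x|<j}|d(x,A)-d(x,B)|\Big\}.$$
Thus $A_k\to A$ means that $d(\cdot,A_k)\to d(\cdot,A)$ uniformly on bounded sets. The polar of $A$ is
$$A^\circ=\{y:\langle a,y\rangle\le1\text{ for all }a\in A\}.$$
Let $Q=[-1,1]^{\mathbb N}$ with the product topology, and let $\sigma(x)=-x$.

**Theorem 1** ([HJ, Theorem 1]). *There is a homeomorphism $\Psi:\mathcal K_0^n\to Q$ such that $\Psi(A^\circ)=-\Psi(A)$ for all $A\in\mathcal K_0^n$.*

**Previous work.** The only earlier proof I know is the original one in [HJ]. It has three stages.

1. The space $\mathcal K_0^n$ is shown to be a Hilbert cube. This uses the known topology of the space of convex bodies, ANR theory and a theorem of Toruńczyk [T].
2. An equivariant contraction is built from the Milman–Rotem geometric mean [MR].
3. Two theorems of Antonyan on equivariant retracts show that the orbit space is an absolute retract. The West–Wong theorem [WW] then supplies the conjugacy.

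Stage 1 alone does not suffice, because Anderson's conjecture that every involution of $Q$ with a unique fixed point is conjugate to $\sigma$ is still open [vMW].

**What is new.** We replace all three stages by two direct constructions, proved in full in Sections 2 and 3. They rest on elementary analysis and the three textbook facts listed below. No result of [HJ] is used, and Keller's theorem is not assumed. That $\mathcal K_0^n$ is a Hilbert cube and that polarity is continuous both come out of the proof. Section 4, which is not needed for Theorem 1, gives two consequences that appear to be new.

**Credit for the ideas.** The method is to combine two classical techniques.

Section 2 is Moreau's theory of envelopes [M], applied to squared gauges. Envelopes were used to metrize spaces of convex functions in [AW] and [PW], and [PW] also records that the set of envelopes is convex.

Section 3 is a symmetric form of Keller's theorem [Ke]; see [Ag] for another equivariant version. It uses the usual reduction to strictly convex sets (see [BP]), followed by coordinates of the Bernstein–Kadec type, which are signed differences of best approximations [Ka].

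**Notation and standard facts.** Write $q(x)=\frac12|x|^2$ and $s_+=\max(s,0)$. Let $S$ be the unit sphere of $\mathbb R^n$. Call $f$ *2-homogeneous* if $f(0)=0$ and $f(tx)=t^2f(x)$ for $t>0$. A convex 2-homogeneous function is nonnegative, since $f(x)/4=f(x/2)\le f(x)/2$. We use the following facts (see [R]).

**(a)** The Legendre transform $f^*(y)=\sup_x(\langle x,y\rangle-f(x))$ satisfies $f^{**}=f$ for every proper lower semicontinuous convex function $f$.

**(b)** Put $g_A(y)=\inf\{t^2/2: t>0,\ y\in tA\}$, which is half the squared gauge of $A$. Then $A\mapsto g_A$ is a bijection from $\mathcal K_0^n$ onto the lower semicontinuous convex 2-homogeneous functions $\mathbb R^n\to[0,\infty]$. Its inverse is $g\mapsto\{g\le\frac12\}$.

**(c)** If $L$ is a closed convex cone and $L^-=\{v:\langle v,w\rangle\le0\text{ for all }w\in L\}$, then $d(z,L)^2+d(z,L^-)^2=|z|^2$. This is Pythagoras' theorem: if $w$ is the point of $L$ nearest to $z$, then $z-w$ is orthogonal to $w$ and is the point of $L^-$ nearest to $z$.

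## 2. Making polarity linear

For $A\in\mathcal K_0^n$ and $x\in\mathbb R^n$, define
$$\phi_A(x)=\frac12\sup_{a\in A}\frac{\langle a,x\rangle_+^2}{1+|a|^2},\qquad U(A)=\Big(\phi_A-\frac q2\Big)\Big|_S. \tag{1}$$
We identify a 2-homogeneous function with its restriction to $S$, and put
$$C=\Big\{u:\mathbb R^n\to\mathbb R\ :\ u\text{ is 2-homogeneous and both }\tfrac q2+u,\ \tfrac q2-u\text{ are convex}\Big\}.$$
Members of $C$ are continuous, so we may regard $C$ as a subset of $L^2(S)$. By its definition, $C$ is convex and $C=-C$.

**Proposition 2.** *The map $U$ is a homeomorphism of $\mathcal K_0^n$ onto $C$, and $U(A^\circ)=-U(A)$. The set $C$ is compact and spans a dense subspace of $L^2(S)$.*

*Proof.* Maximizing a quadratic in $t$ gives
$$\phi_A(x)=\sup_{a\in A,\ t>0}\Big(\langle ta,x\rangle-\frac{|ta|^2}2-\frac{t^2}2\Big).$$
We read this in two ways. Substituting $y=ta$ gives
$$\phi_A=(q+g_A)^*. \tag{2}$$
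Completing the square gives
$$\phi_A(x)=q(x)-\tfrac12\,d\big((x,0),L_A\big)^2, \tag{3}$$
where $L_A\subset\mathbb R^{n+1}$ is the closure of the convex cone $\{t(a,1):a\in A,\ t>0\}$.

*Polarity becomes a sign.* We have
$$L_A^-=\{(y,-s):\langle a,y\rangle\le s\text{ for all }a\in A\}.$$
Here $s\ge0$, since $0\in A$. The points with $s>0$ are dense in $L_A^-$, since $s$ can always be increased. They are exactly the points $s(b,-1)$ with $s>0$ and $b\in A^\circ$. Hence $L_A^-$ is the mirror image of $L_{A^\circ}$ in $\mathbb R^n\times\{0\}$. By (3) and (c),
$$\phi_A+\phi_{A^\circ}=q. \tag{4}$$
This says that $U(A^\circ)=-U(A)$. The functions $\phi_A$ and $\phi_{A^\circ}$ are finite, convex and 2-homogeneous, so it also shows that $U(A)\in C$.

*$U$ is a bijection onto $C$.* By (2) and (a), $g_A=\phi_A^*-q$. So $U$ is injective by (b).

Given $u\in C$, put $\phi=\frac q2+u$ and $\psi=\frac q2-u$. Both are convex and nonnegative. Since $\phi=q-\psi$,
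$$g(y):=\phi^*(y)-q(y)=\sup_x\big(\psi(x)-q(x-y)\big)=\sup_z\big(\psi(y+z)-q(z)\big).$$
The last expression shows that $g$ is convex, lower semicontinuous and nonnegative, and that $g(ty)=t^2g(y)$ for $t>0$. Also $g(0)=-\inf\phi=0$. By (b), $g=g_A$ for some $A\in\mathcal K_0^n$. Then $\phi=\phi^{**}=(q+g_A)^*=\phi_A$, so $u=U(A)$.

*$U$ is continuous.* The map $\pi(a)=a/\sqrt{1+|a|^2}$ is 1-Lipschitz, because its derivative is symmetric with eigenvalues $(1+|a|^2)^{-1/2}$ and $(1+|a|^2)^{-3/2}$. For $x\in S$,
$$\sqrt{2\phi_A(x)}=\sup_{a\in A}\langle\pi(a),x\rangle\in[0,1].$$
Fix $A,B\in\mathcal K_0^n$ and $R>0$, and let $\delta=\sup_{|z|\le R}|d(z,A)-d(z,B)|$. If $a\in A$ and $|a|>R$, then replacing $a$ by $Ra/|a|\in A$ moves $\pi(a)$ by at most $1-R/\sqrt{1+R^2}\le R^{-2}$. Every point of $A$ of norm at most $R$ is within $\delta$ of $B$. The same holds with $A$ and $B$ exchanged, so
$$\sup_S|\phi_A-\phi_B|\le\sup_S\big|\sqrt{2\phi_A}-\sqrt{2\phi_B}\big|\le R^{-2}+\delta.$$
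Let $B\to A$ and then $R\to\infty$.

*$\mathcal K_0^n$ is compact.* Given a sequence $(A_k)$, the functions $d(\cdot,A_k)$ are convex, nonnegative and 1-Lipschitz, and they vanish at $0$. By Arzelà–Ascoli we may assume that they converge, uniformly on bounded sets, to a function $f$ with the same properties. Then $A=\{f=0\}$ belongs to $\mathcal K_0^n$, and $f\le d(\cdot,A)$.

For fixed $x$, the points of $A_k$ nearest to $x$ form a bounded sequence. Any cluster point $a$ satisfies $f(a)=0$ and $|x-a|=f(x)$. So $f=d(\cdot,A)$, that is, $A_k\to A$.

It follows that $C$ is compact and that the continuous bijection $U$ is a homeomorphism.

*The span of $C$ is dense.* The 2-homogeneous extension of a smooth function $u$ on $S$ has bounded Hessian on $\mathbb R^n\setminus\{0\}$. For small $\varepsilon>0$, the functions $\frac q2\pm\varepsilon u$ are therefore convex on every segment that misses $0$. By continuity they are convex on every segment. So $\varepsilon u\in C$, and the span of $C$ contains all smooth functions on $S$. ∎

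## 3. Straightening a symmetric convex set

Let
$$\Delta=\Big\{y\in\mathbb R^{\mathbb N}:\sum_m|y_m|\le1\Big\},$$
with the product topology. A *sign change* is a map $(x_m)\mapsto(\varepsilon_mx_m)$ with each $\varepsilon_m=\pm1$.

**Proposition 3.** *Let $K=-K$ be a compact convex subset of $\ell^2$ whose span $E$ is dense. Then there is a homeomorphism $F_K:K\to\Delta$ that commutes with every sign change preserving $K$. In particular, $F_K(-x)=-F_K(x)$.*

*Proof. Step 1: round $K$.* Let $p$ be the gauge of $K$, which is a norm on $E$ with closed unit ball $K$. Let $\|\cdot\|$ be the $\ell^2$ norm, and put
$$N=p+\|\cdot\|,\qquad D=\{x\in E:N(x)\le1\}.$$
The norm $N$ is strictly convex, because equality in its triangle inequality forces equality in that of $\ell^2$.

The $\ell^2$-continuous map $r(x)=x/(1+\|x\|)$ is a bijection of $E$ onto $\{y\in E:\|y\|<1\}$, a set that contains $D$. Moreover
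$$N(r(x))=\frac{p(x)+\|x\|}{1+\|x\|},$$
which is at most $1$ exactly when $x\in K$. So $r$ maps $K$ bijectively onto $D$, and $D$ is compact in $\ell^2$.

*Step 2: define new coordinates.* For $m\ge0$, let $P_m:\mathbb R^{\mathbb N}\to\mathbb R^m$ be the projection onto the first $m$ coordinates. Since $E$ is dense, $P_mE=\mathbb R^m$. For $\xi\in\mathbb R^m$, put
$$N_m(\xi)=\min\{N(x):x\in E,\ P_mx=\xi\}.$$
The minimum is attained because the sublevel sets $tD$ of $N$ are compact in $\ell^2$. The minimizer is unique because $N$ is strictly convex. The function $N_m$ is a norm on $\mathbb R^m$ with closed unit ball $P_mD$, and $N_0=0$.

For $m\ge1$, let $e_m$ be the last basis vector of $\mathbb R^m$, and define
$$h_m(v)=\inf_{t\ge0}N_m(v+te_m)-\inf_{t\ge0}N_m(v-te_m),\qquad v\in\mathbb R^m. \tag{5}$$
Each infimum is the $N_m$-distance from $v$ to a ray, so $h_m$ is continuous.

Fix $\xi\in\mathbb R^{m-1}$. The convex function $s\mapsto N_m(\xi,s)$ tends to $\infty$ as $s\to\pm\infty$. Its minimum value is $N_{m-1}(\xi)$. This value is attained at just one point $c$, namely the $m$-th coordinate of the unique minimizer defining $N_{m-1}(\xi)$. So the function is strictly decreasing for $s\le c$ and strictly increasing for $s\ge c$. Formula (5) therefore reads
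$$h_m(\xi,s)=\operatorname{sgn}(s-c)\,\big(N_m(\xi,s)-N_{m-1}(\xi)\big). \tag{6}$$
In particular, $s\mapsto h_m(\xi,s)$ is a bijection of $\mathbb R$.

*Step 3: assemble the coordinates.* Define a continuous map $H:\mathbb R^{\mathbb N}\to\mathbb R^{\mathbb N}$ by
$$H(x)=\big(h_1(x_1),\ h_2(x_1,x_2),\ h_3(x_1,x_2,x_3),\ \dots\big).$$
It is bijective, since $H(x)=y$ can be solved uniquely for $x_1,x_2,\dots$ in turn. By (6), the following sum telescopes:
$$\sum_{j=1}^m|H(x)_j|=N_m(P_mx).$$
Hence
$$H(x)\in\Delta\iff P_mx\in P_mD\text{ for all }m\iff x\in D.$$
The last equivalence holds because $D$ is compact, and therefore closed in $\mathbb R^{\mathbb N}$. Thus $F_K=H\circ r$ is a continuous bijection from the compact space $K$ onto the Hausdorff space $\Delta$. So it is a homeomorphism.

A sign change $\varepsilon$ that preserves $K$ commutes with $r$ and preserves $N$, hence every $N_m$. By (5), $h_m(\varepsilon v)=\varepsilon_mh_m(v)$. So $\varepsilon$ commutes with $F_K$. ∎

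**Proof of Theorem 1.** Since $n\ge2$, the space $L^2(S)$ is infinite-dimensional. Identify it with $\ell^2$ by choosing an orthonormal basis. By Proposition 2, the set $C$ satisfies the hypotheses of Proposition 3.

The map $\iota(x)=(x_m/m)_m$ is a homeomorphism of $Q$ onto $Q'=\prod_m[-\frac1m,\frac1m]\subset\ell^2$, and it commutes with all sign changes. The set $Q'$ also satisfies the hypotheses of Proposition 3. Put
$$\Psi=\iota^{-1}\circ F_{Q'}^{-1}\circ F_C\circ U. \tag{7}$$
All four factors are homeomorphisms. We have $U(A^\circ)=-U(A)$, and the other three factors are odd. ∎

## 4. Two consequences

### The classification of dualities

A *duality* is an inclusion-reversing map $f:\mathcal K_0^n\to\mathcal K_0^n$ with $f\circ f=\mathrm{id}$. Slomka [S, Corollary 4] proved that every duality has the form $f_T(A)=T(A^\circ)$, where $T$ is a symmetric invertible matrix.

By [HJ, Theorem 2], $f_T$ is conjugate to polarity if $T$ is positive definite, and otherwise fixes infinitely many convex bodies with $0$ in their interior. Earlier results on these fixed points are in [RR]. We recover that theorem and also determine the conjugacy class in the second case. Define $\tau:Q\to Q$ by $\tau(x)=(-x_1,x_2,-x_3,x_4,\dots)$.

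**Theorem 4.** *If $T$ is positive definite, then $f_T$ is conjugate to $\sigma$. Otherwise $f_T$ is conjugate to $\tau$, and its fixed set is a Hilbert cube containing infinitely many convex bodies with $0$ in their interior. Hence the dualities of $\mathcal K_0^n$ fall into exactly two topological conjugacy classes.*

*Proof.* Write $T=MWM$, where $M=|T|^{1/2}$ and $W$ is symmetric and orthogonal. Then $W=I$ exactly when $T$ is positive definite. Since $(MA)^\circ=M^{-1}A^\circ$, we have $f_T(MA)=Mf_W(A)$.

The map $A\mapsto MA$ is continuous. Indeed, if $|x|\le R$, the points of $MA$ and $MB$ nearest to $x$ have norm at most $2R$, so
$$|d(x,MA)-d(x,MB)|\le\|M\|\sup_{|z|\le2R\|M^{-1}\|}|d(z,A)-d(z,B)|.$$
The same applies to $M^{-1}$. So $f_T$ is conjugate to $f_W$, and Theorem 1 settles the case $W=I$.

Suppose $W\ne I$. By (1) and (4), $U(f_W(A))=JU(A)$, where $Ju=-u\circ W$. The map $J$ is an orthogonal involution of $L^2(S)$ that preserves $C$. Choose a nonempty open set $V\subset S$ disjoint from $WV$. The functions $v\pm Jv$, with $v$ supported in $V$, show that both eigenspaces of $J$ are infinite-dimensional.

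We may therefore choose the orthonormal basis $(b_m)$ in the proof of Theorem 1 so that $Jb_m=(-1)^mb_m$. Then $J$ is a sign change preserving both $C$ and $Q'$. By Proposition 3, the map (7) satisfies $\Psi\circ f_W=\tau\circ\Psi$. The fixed set of $\tau$ is a Hilbert cube, so $\tau$ is not conjugate to $\sigma$.

Finally, pick a nonzero $u\in C$ with $Ju=u$. By (1), $|u|\le\frac14$ on $S$. For $0<t<1$, the sets $A_t=U^{-1}(tu)$ are distinct fixed points of $f_W$, and both $\phi_{A_t}$ and $\phi_{A_t^\circ}$ have maximum less than $\frac12$ on $S$. Since
$$\max_S\phi_A=\frac12\sup_{a\in A}\frac{|a|^2}{1+|a|^2},$$
both $A_t$ and $A_t^\circ$ are bounded. So $A_t=A_t^{\circ\circ}$ is a convex body with $0$ in its interior. The same is true of the fixed points $MA_t$ of $f_T$. ∎

### A mean on all of $\mathcal K_0^n$

The final question of [HJ] (Question 4) asks for an explicit continuous operation $\mu$ on all of $\mathcal K_0^n$ such that
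$$\mu(A,A)=A,\quad \mu(A,B)=\mu(B,A),\quad \mu(A^\circ,B^\circ)=\mu(A,B)^\circ,\quad \mu(A,A^\circ)=\mathbb B,$$
where $\mathbb B$ is the Euclidean unit ball. It also asks whether $\mu$ can be increasing in each argument.

**Corollary 5.** *The following operation has all of these properties, including monotonicity:*
$$\mu(A,B)=\Big\{y\in\mathbb R^n:\Big(\frac{\phi_A+\phi_B}{2}\Big)^{*}(y)\le\frac{1+|y|^2}{2}\Big\}.$$

*Proof.* By (2), (a) and (b), every $A\in\mathcal K_0^n$ equals $\{\phi_A^*\le q+\frac12\}$. Since $C$ is convex, it follows that
$$\mu(A,B)=U^{-1}\Big(\frac{U(A)+U(B)}2\Big).$$
Continuity and the four identities now follow from Proposition 2 and $U(\mathbb B)=0$. Enlarging $A$ or $B$ increases $\frac12(\phi_A+\phi_B)$ and so decreases its Legendre transform. Hence it enlarges $\mu(A,B)$. ∎

In the language of [BGLW], $g_{\mu(A,B)}$ is the proximal average of $g_A$ and $g_B$.
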